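\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathbb Y}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\Pol}{\mathcal P}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title[Truncated Matrices of Arbitrary Corank]{Products with Truncated Orthogonal and Symplectic Matrices of Arbitrary Corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Products of random matrices, singular value statistics, Jack polynomials, $\beta$-Jacobi ensemble, Wallach set}

\begin{abstract}
We find the distribution of the squared singular values of a deterministic matrix multiplied by a truncated Haar orthogonal or symplectic matrix, for any number of deleted rows. This extends the Kieburg--Kuijlaars--Stivigny theorem to these symmetry classes and answers a question of Ahn and Strahov, who treated one deleted row. The density is an explicit integral over an interlacing array, and in the symplectic case we evaluate it as a finite sum. The formula makes sense for every $\beta>0$ and for non-integer corank. As a consequence, we show that multiplication by a $\beta$-Jacobi ensemble with real parameters is a Markov kernel exactly when both parameters lie in the generalized Wallach set.
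\end{abstract}
\maketitle

\section{Introduction}
The singular values of a product of random matrices measure how a random linear system stretches space, and they appear wherever such systems do, from ergodic theory to scattering and layered networks. For complex matrices with unitary symmetry they can often be described exactly, see Akemann, Ipsen, and Kieburg \cite{AIK}, and Kuijlaars and Stivigny \cite{KuS}. Much less is known for real and quaternion matrices.

Many of the exact results rest on a one-step problem: given a fixed matrix $X$ and a random matrix $T$, find the law of the squared singular values of $TX$. Let $T$ be a truncation of a Haar distributed matrix, and call the number $d$ of deleted rows the \emph{corank} of $T$. In the unitary case Kieburg, Kuijlaars, and Stivigny \cite{KKS} solved the problem for every $d$. Their formula underlies the determinantal product matrix processes of Borodin, Gorin, and Strahov \cite{BGS}. In the orthogonal and symplectic cases Ahn and Strahov \cite{AS} solved it for $d=1$, and left the case $d>1$ as an open question \cite[Remark 2.10(c)]{AS}.

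Two indirect descriptions are available for $d>1$. If $X$ has $n$ columns, one can compose $d$ kernels of corank one, as noted in \cite{AS}; this gives an $n(d-1)$-fold integral. If $d\ge n$, one can also average a matrix beta density over a compact group, see Muirhead \cite{Muirhead} for this circle of ideas.

Our main result, Theorem \ref{THMmain}, gives the density for all $d$ and all three symmetry classes. It is an integral of a product of powers of linear functions, with at most $n(n-1)/2$ integrations however large $d$ is. In the symplectic case all the integrations can be removed (Theorem \ref{THMsymplectic}). The result is a sum over permutations, of the same shape as the expanded determinant of \cite{KKS}. In the orthogonal case the density at $d=2$ is a determinant of hyperelliptic integrals (Corollary \ref{CORorth}).

The corank enters our formula as a parameter, and this has a consequence for general $\beta$. Gorin and Marcus \cite{GM} define the product of two spectra for any $\beta>0$ by multiplying Jack polynomials. That the outcome is a probability measure is a conjecture \cite[Conjecture 2.1]{GM}. When one factor is a $\beta$-Jacobi ensemble of integer corank, positivity follows by composing rank one steps, see Ahn \cite{Ahn} and \cite[Section 7]{AS}. A non-integer corank cannot be reached in this way. Theorem \ref{THMwallach} settles the Jacobi case for all real parameters, with a necessary and sufficient condition. The condition is the one found by R\"osler \cite{Rosler} for the positivity of Riesz distributions in Dunkl theory. We also obtain the exact range of validity of a Sonine formula studied by R\"osler and Voit \cite{RV}.

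The proofs use induction on $n$ at a fixed Jack parameter. The transition operator is a conjugate of a fractional integral that acts on Jack polynomials by shifting the index. Its commutator with translations depends only on boundary values, and this lets us split off the smallest singular value. Recursions of the same shape define the kernel of Fateev and Litvinov \cite[(1.36)]{FL}, where the integrals are over the complex plane, and the elliptic interpolation kernel of Rains \cite{Rains}. Our density can be regarded as a real, positive relative of those kernels. In the symplectic case we use a contour integral for Jack polynomials of the kind introduced by Awata, Matsuo, Odake, and Shiraishi \cite{AMOS}. Felder and Veselov \cite{FV} used iterated residues in a similar way for Baker--Akhiezer functions.

We do not prove the positivity conjecture for two arbitrary spectra. Nor do we decide the question, also raised in \cite{AS}, of whether products of three or more truncations give Pfaffian processes.

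Section \ref{SECresults} states the results. Section \ref{SECkernel} proves the general density formula, Section \ref{SECsymplectic} treats the symplectic case, and Section \ref{SECbeta} deals with arbitrary $\beta>0$.

\section{Formulation of the problem and the main results}\label{SECresults}
\subsection{Truncated matrices and the Jacobi ensembles}
Let $S$ be a Haar distributed $m\times m$ unitary matrix over $\R$, $\C$, or the quaternions. Thus $S$ lies in $O(m)$, $U(m)$, or $Sp(2m)$, and we set $\theta=\frac12$, $1$, or $2$ respectively. Let $T$ be the upper left $(n+\nu)\times l$ corner of $S$, where
\begin{equation}\label{Conditions}
1\le n\le l\le m,\qquad \nu\ge0,\qquad d:=m-n-\nu\ge1.
\end{equation}
We write
\[
C_n=\{x\in\R^n:\ 0<x_1<\dots<x_n\},\qquad \triangle(x)=\prod_{i<j}(x_j-x_i),\qquad D(x)=\prod_i x_i.
\]
For $v\in\R$ we put $x-v=(x_1-v,\dots,x_n-v)$. The notation $z\prec x$ means that $x_1<z_1<x_2<\dots<z_{n-1}<x_n$. The function $t_+^s$ equals $t^s$ for $t>0$ and $0$ otherwise.

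Let $X$ be a deterministic $l\times n$ matrix over the same field, with squared singular values $x\in C_n$. We seek the density $p_{\nu,d}(y|x)$ of the ordered eigenvalues $y$ of $(TX)^*(TX)$. The degenerate case $X^*X=I$, $d\ge n$ is classical. There $y$ forms the Jacobi ensemble, whose density is proportional to
\begin{equation}\label{Jacobi}
\triangle(y)^{2\theta}\prod_{i=1}^n y_i^{\theta(\nu+1)-1}(1-y_i)_+^{\theta(d-n+1)-1},
\end{equation}
see Forrester \cite[Section 3.8]{Forrester}.

\subsection{The theorems of Kieburg--Kuijlaars--Stivigny and Ahn--Strahov}
The following two results are recalled for comparison; our proofs do not use them.

\begin{thm}[{\cite[Theorem 2.1]{KKS}}]\label{THMKKS}
If $\theta=1$, then
\[
p_{\nu,d}(y|x)=\mathrm{const}\cdot\frac{D(y)^{\nu}}{D(x)^{\nu+d}}\,\frac{\triangle(y)}{\triangle(x)}\det\left[(x_i-y_j)_+^{d-1}\right]_{i,j=1}^n .
\]
\end{thm}

\begin{thm}[{\cite[Theorem 2.7]{AS}}]\label{THMAS}
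If $\theta\in\{\frac12,1,2\}$ and $d=1$, then $y$ is supported on $y_1<x_1<\dots<y_n<x_n$, and
\[
p_{\nu,1}(y|x)=\frac{\Gamma(\theta(\nu+n+1))}{\Gamma(\theta)^n\,\Gamma(\theta(\nu+1))}\,\frac{D(y)^{\theta(\nu+1)-1}}{D(x)^{\theta(\nu+2)-1}}\,\frac{\triangle(y)}{\triangle(x)^{2\theta-1}}\prod_{i,j=1}^n|x_i-y_j|^{\theta-1}.
\]
\end{thm}

\subsection{Main results}
For any $\theta>0$, the \emph{generalized Wallach set} is
\[
\W_n=\{0,\theta,\dots,(n-1)\theta\}\cup\big((n-1)\theta,\infty\big).
\]
It contains every nonnegative integer multiple of $\theta$.

\begin{defn}\label{DEFrho}
Let $b\in\W_n\setminus\{0\}$ and $x,y\in C_n$. Put $r=\min(n,\lceil b/\theta\rceil)$ and $b_k=b-(k-1)\theta$, so that $b_1,\dots,b_r>0$. Set $z^1=x$ and $z^{r+1}=(y_{r+1},\dots,y_n)$, which is empty if $r=n$. Define
\begin{equation}\label{rho}
\begin{split}
\rho_b(x,y)={}&\prod_{k=1}^r\frac{\prod_{j>k}(y_j-y_k)^{2\theta}}{\Gamma(b_k)\,\Gamma(\theta)^{n-k}}\\
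&\times\int\prod_{k=1}^r\bigg\{\frac{\triangle(z^{k+1})}{\triangle(z^k)^{2\theta-1}}\,
\frac{D(z^k-y_k)^{b_k-1}}{D(z^{k+1}-y_k)^{b_k+\theta-1}}\prod_{i,j}|z_i^k-z_j^{k+1}|^{\theta-1}\bigg\}\,dz^2\cdots dz^r .
\end{split}
\end{equation}
Here $z^k\in C_{n-k+1}$, and the integrand is taken to be zero unless
\[
z^{k+1}\prec z^k\quad\text{and}\quad y_k<z_1^k\qquad\text{for all } 1\le k\le r .
\]
\end{defn}

The function $\rho_b$ is nonnegative and depends only on differences of its arguments. By interlacing, it vanishes unless $y_i<x_i$ for all $i$.

\begin{thm}\label{THMmain}
Let $\theta\in\{\frac12,1,2\}$, assume \eqref{Conditions}, and let $x\in C_n$. The ordered eigenvalues of $(TX)^*(TX)$ have the density
\begin{equation}\label{MainDensity}
p_{\nu,d}(y|x)=\prod_{i=1}^n\frac{\Gamma(\theta(\nu+d+i))}{\Gamma(\theta(\nu+i))}\cdot\frac{D(y)^{\theta(\nu+1)-1}}{D(x)^{\theta(\nu+d+1)-1}}\,\rho_{\theta d}(x,y),\qquad y\in C_n .
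\end{equation}
\end{thm}

\begin{rem}
Here $r=\min(n,d)$, and \eqref{rho} has $(r-1)(2n-r)/2$ integrations. For $d=1$ there are none, and we recover Theorem \ref{THMAS}. For $d\ge n$ there are $n(n-1)/2$. In the orthogonal case this is also the dimension of the group average mentioned in the introduction. The gain there is the product form of the integrand, which extends to every $\theta>0$.
\end{rem}

Theorem \ref{THMmain} removes the corank restriction from the joint law of the product matrix process found in \cite{AS}.

\begin{cor}\label{CORprocess}
Let $T_1,\dots,T_p$ be independent truncations of Haar matrices of sizes $m_1,\dots,m_p$ over the same field. Let $T_k$ have size $(n+\nu_k)\times(n+\nu_{k-1})$, with $\nu_0=0$ and $\nu_k\ge0$. Assume that $d_k=m_k-n-\nu_k\ge1$ for all $k$, and that $d_1\ge n$. Then the squared singular values $x^k$ of $T_k\cdots T_1$, $1\le k\le p$, have the joint density
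\[
P(x^1)\prod_{k=2}^p p_{\nu_k,d_k}(x^k|x^{k-1}),
\]
where $P$ is the normalized density \eqref{Jacobi} with parameters $\nu_1,d_1$.
\end{cor}

To state the symplectic formula, define functions $Q_{n,b}(x;y)$ by $Q_{1,b}=1$ and
\begin{equation}\label{Qrec}
Q_{n,b}(x;y)=\frac{\partial^{n-1}}{\partial z_2\cdots\partial z_n}\Bigg[\frac{\triangle(z)^4\,Q_{n-1,b+1}(z;y')\prod_{j=2}^nq_j(z_j)}{\prod_{j=2}^n\prod_{1\le i\le n,\ i\ne j}(z_j-x_i)^2}\Bigg]_{z_j=x_j},
\end{equation}
where $z=(z_2,\dots,z_n)$, $y'=(y_2,\dots,y_n)$, and
\[
q_j(t)=(t-y_1)(t-y_j)+(b-1)(t-x_j)(y_j-y_1).
\]
By induction, $Q_{n,b}$ is invariant under a common translation of $x$ and $y$. It is a polynomial in $y$ and $b$ whose coefficients are rational in $x$, with poles only where $x_i=x_j$. For example,
\[
Q_{2,b}(x;y)=\frac{b\,(x_2-x_1)(y_2-y_1)-2(x_1-y_1)(x_2-y_2)}{(x_2-x_1)^3}.
\]
For a permutation $\sigma\in\mathfrak S_n$ write $x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(n)})$.

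\begin{thm}\label{THMsymplectic}
Let $\theta=2$, $b\in\W_n\setminus\{0\}$, and $x\in C_n$. For almost every $y\in C_n$,
\begin{equation}\label{rhoSp}
\rho_b(x,y)=\frac{\triangle(y)}{\prod_{k=0}^{n-1}\Gamma(b+k)}\sum_{\sigma\in\mathfrak S_n}Q_{n,b}(x_\sigma;y)\prod_{i=1}^n\left(x_{\sigma(i)}-y_i\right)_+^{b-1}.
\end{equation}
In particular, \eqref{MainDensity} and \eqref{rhoSp} with $b=2d$ give the density for truncated symplectic matrices of any corank as a finite sum.
\end{thm}

Expanding the determinant in Theorem \ref{THMKKS} gives a sum of the same form, with $b=d$ and with $1/\triangle(x_\sigma)$ in place of $Q_{n,b}(x_\sigma;y)$. The orthogonal case behaves differently.

\begin{cor}\label{CORorth}
Let $\theta=\frac12$ and $n\ge d=2$. The function $\rho_{\theta d}=\rho_1$ in \eqref{MainDensity} is
\[
\rho_1(x,y)=\mathbf 1[y_1<x_1]\,\frac{\triangle(y)}{\pi^{n-1}}\det\Bigg[\int_{\Omega_j}\frac{t^{k-1}\,dt}{\sqrt{\prod_{i=1}^n|t-x_i|\,|t-y_i|}}\Bigg]_{j,k=1}^{n-1},
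\]
where $\Omega_j=(x_j,x_{j+1})\cap(y_{j+1},y_{j+2})$ and $y_{n+1}=\infty$.
\end{cor}

Already for $n=2$ this is a complete elliptic integral of the first kind.

\subsection{The result for arbitrary $\beta>0$}
Let $\theta=\beta/2$ be any positive number, and let $\Y_n$ be the set of partitions with at most $n$ parts. Denote by $J_\lambda$ the monic Jack polynomial with parameter $\theta$, which is $P_\lambda^{(1/\theta)}$ in the notation of \cite{Macdonald}. For $\lambda\in\Y_n$ put
\[
\Phi_\lambda(x)=\Phi^{(n)}_\lambda(x)=\frac{J_\lambda(x_1,\dots,x_n)}{J_\lambda(1^n)},\qquad
[a]_\lambda=\prod_{i\ge1}\big(a-(i-1)\theta\big)_{\lambda_i},
\]
where $(c)_p=c(c+1)\cdots(c+p-1)$. We ask for probability measures $K_{a,b}(x,\cdot)$ on the closure $\overline C_n$ such that
\begin{equation}\label{Moments}
\int\Phi_\lambda(y)\,K_{a,b}(x,dy)=\frac{[a]_\lambda}{[a+b]_\lambda}\,\Phi_\lambda(x)\qquad\text{for all }\lambda\in\Y_n .
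\end{equation}
If $a,b>(n-1)\theta$, then by Kadell's integral \cite{Kadell} the ratio $[a]_\lambda/[a+b]_\lambda$ is the mean of $\Phi_\lambda$ in the $\beta$-Jacobi ensemble \eqref{Jacobi} with $a=\theta(n+\nu)$ and $b=\theta d$, where $\nu,d$ are now real. So \eqref{Moments} describes the product of $x$ with that ensemble in the sense of \cite{GM}.

\begin{thm}\label{THMwallach}
Let $\theta>0$, and let $a,b$ be real numbers with $a+b>(n-1)\theta$. The following are equivalent.
\begin{enumerate}
\item For every $x\in\overline C_n$ there is a probability measure on $\overline C_n$ satisfying \eqref{Moments}.
\item There is such a measure for $x=1^n$.
\item Both $a$ and $b$ belong to $\W_n$.
\end{enumerate}
The measure is then unique. If moreover $a>(n-1)\theta$, $b\ne0$, and $x\in C_n$, it is
\begin{equation}\label{Kab}
K_{a,b}(x,dy)=\prod_{i=0}^{n-1}\frac{\Gamma(a+b-i\theta)}{\Gamma(a-i\theta)}\cdot\frac{D(y)^{\alpha}}{D(x)^{\alpha+b}}\,\rho_b(x,y)\,dy,\qquad \alpha=a-(n-1)\theta-1 .
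\end{equation}
\end{thm}

The assumption $a+b>(n-1)\theta$ makes the denominators in \eqref{Moments} positive. The theorem has the following application to the Bessel function $\mathcal B_{k_1,k_2}(x,w)$ of the root system $B_n$. Here $k_1$ is the multiplicity of the roots $\pm e_i$, and $k_2$ that of $\pm e_i\pm e_j$.

\begin{cor}\label{CORsonine}
Let $k_1\ge0$, $k_2=\theta>0$, and $h\ge-k_1$. Then $h\in\W_n$ if and only if for every $x\in\R^n$ there is a compactly supported probability measure $m_x$ on $\R^n$ with
\begin{equation}\label{Sonine}
\mathcal B_{k_1+h,k_2}(x,w)=\int\mathcal B_{k_1,k_2}(\xi,w)\,m_x(d\xi)\qquad\text{for all }w\in\C^n .
\end{equation}
\end{cor}

R\"osler and Voit \cite[Section 3]{RV} proved \eqref{Sonine} at $x=1^n$ for $h>(n-1)\theta$. They showed that otherwise $h$ must lie in $\{0,\theta,\dots,(n-1)\theta\}-\mathbb Z_{\ge0}$, and conjectured positivity at the discrete points of $\W_n$. They also made a stronger conjecture on non-symmetric intertwining operators, which we do not address.

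\section{Proofs of Theorem \ref{THMmain} and Corollaries \ref{CORprocess}, \ref{CORorth}}\label{SECkernel}
Until Section \ref{SECmatrix}, the parameter $\theta>0$ is arbitrary.

\subsection{Facts about Jack polynomials}
Let $\Pol_n$ be the space of symmetric polynomials in $n$ variables. These separate the points of $\overline C_n$. By the Stone--Weierstrass theorem, a compactly supported finite signed measure on $\overline C_n$ is determined by its integrals against $\Pol_n$. For $\lambda\in\Y_n$ we write
\[
\ell_i=\lambda_i+(n-i)\theta .
\]
We use four known facts.

\smallskip\noindent\textbf{(J1)} The $J_\lambda$, $\lambda\in\Y_n$, form a basis of $\Pol_n$. They are homogeneous and have nonnegative coefficients. We have $J_{\lambda+1^n}=DJ_\lambda$, and $J_{1^k}$ is the $k$th elementary symmetric polynomial. Moreover $J_\lambda(0,w)=J_\lambda(w)$, where the right side is zero if $\lambda$ has more parts than $w$ has coordinates. Finally,
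\begin{equation}\label{Evaluation}
\frac{J_\lambda(1^k)}{J_\lambda(1^n)}=\frac{[k\theta]_\lambda}{[n\theta]_\lambda}\qquad(\lambda\in\Y_n,\ k\ge1).
\end{equation}
See Macdonald \cite[Chapter VI, \S10]{Macdonald}, and Knop and Sahi \cite{KnopSahi}.

\smallskip\noindent\textbf{(J2)} Let $L=\sum_{i}\partial/\partial x_i$, and let $e_i$ be the $i$th unit vector. Then
\[
L\Phi_\lambda=\sum_{i:\ \lambda-e_i\in\Y_n}\ell_i\,A_i(\lambda)\,\Phi_{\lambda-e_i},\qquad
A_i(\lambda)=\prod_{j\ne i}\frac{\ell_i-\ell_j-\theta}{\ell_i-\ell_j}.
\]
This is the first order term of the binomial formula, see Lassalle \cite{Lassalle} and Kaneko \cite{Kaneko}.

\smallskip\noindent\textbf{(J3)} For $x\in C_n$, $n\ge2$, consider the Dixon--Anderson probability measure
\[
\Lambda(x,dz)=\frac{\Gamma(n\theta)}{\Gamma(\theta)^n}\,\frac{\triangle(z)}{\triangle(x)^{2\theta-1}}\prod_{i,j}|x_i-z_j|^{\theta-1}\,\mathbf 1[z\prec x]\,dz .
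\]
Then $\int\Phi^{(n-1)}_\mu(z)\,\Lambda(x,dz)=\Phi^{(n)}_\mu(x)$ for every $\mu\in\Y_{n-1}$. See Okounkov and Olshanski \cite[Section 6]{OO}.

\smallskip\noindent\textbf{(J4)} Let $\theta\in\{\frac12,1,2\}$, let $S$ be Haar distributed of size $m$, and let $V,Z$ be deterministic $m\times m$ matrices over the same field. For $\lambda\in\Y_m$,
\[
\E\,J_\lambda\big((VSZ)^*(VSZ)\big)=\frac{J_\lambda(V^*V)\,J_\lambda(Z^*Z)}{J_\lambda(1^m)},
\]
where $J_\lambda$ is evaluated on the $m$ eigenvalues. This is the functional equation of zonal spherical functions, see \cite[Chapter VII]{Macdonald} and \cite[Lemma 3.2]{AS}. It extends to singular $V,Z$ by continuity.

\subsection{Fractional integrals and translations}
For $b>0$ define a linear map $I_b=I_b^{(n)}$ from $\Pol_n$ to $D^b\Pol_n$ by
\begin{equation}\label{Ib}
I_b\Phi_\lambda=g_b(\lambda)\,D^b\Phi_\lambda,\qquad g_b(\lambda)=\prod_{i=1}^n\frac{\Gamma(\ell_i+1)}{\Gamma(\ell_i+b+1)} .
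\end{equation}
For $n=1$ this is the Riemann--Liouville integral. For $n\ge2$ define also a linear map $B_b:\Pol_{n-1}\to\Pol_n$ by
\begin{equation}\label{Bb}
B_b\Phi^{(n-1)}_\mu=\frac{\Gamma(\theta)}{\Gamma(n\theta)\Gamma(b)}\prod_{j=1}^{n-1}\frac{\Gamma(\ell_j+\theta+1)}{\Gamma(\ell_j+b+1)}\cdot\Phi^{(n)}_{\mu+1^{n-1}},\qquad \ell_j=\mu_j+(n-j)\theta .
\end{equation}
Given $f\in\Pol_n$ and $v\in\R$, let $f_v\in\Pol_{n-1}$ be the polynomial $f_v(w)=f(v,w+v)$.

\begin{lem}\label{LEMduhamel}
For $n\ge2$, $b>0$, $f\in\Pol_n$, and $x\in C_n$,
\begin{equation}\label{Duhamel}
I_bf(x)=\int_0^{x_1}D(x-v)^{b-1}\,(B_bf_v)(x-v)\,dv .
\end{equation}
\end{lem}

\begin{proof}
We first prove the commutation relation
\begin{equation}\label{Commutator}
LI_bf-I_bLf=D^{b-1}B_bf_0 .
\end{equation}
It suffices to take $f=\Phi_\lambda$. If $b$ is a positive integer, (J2) applied to the partition $\lambda+b^n$ gives
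\begin{equation}\label{LDb}
L(D^b\Phi_\lambda)=D^{b-1}\sum_{i:\ \lambda+1^n-e_i\in\Y_n}(\ell_i+b)\,A_i(\lambda)\,\Phi_{\lambda+1^n-e_i}.
\end{equation}
After division by $D^{b-1}$ both sides are affine in $b$, so \eqref{LDb} holds for all real $b$. Whenever $\lambda-e_i\in\Y_n$, we have $\ell_i\,g_b(\lambda-e_i)=(\ell_i+b)\,g_b(\lambda)$. Hence the terms of $LI_b\Phi_\lambda$ and $I_bL\Phi_\lambda$ agree one by one, except that the former has an extra term $i=n$ when $\lambda_n=0$.

If $\lambda_n>0$, then $f_0=0$ and both sides of \eqref{Commutator} vanish. If $\lambda=(\mu,0)$, then $\ell_n=0$ and $A_n(\lambda)=\prod_{j<n}(\ell_j+\theta)/\ell_j$. The extra term is
\[
b\,g_b(\lambda)A_n(\lambda)\,D^{b-1}\Phi^{(n)}_{\mu+1^{n-1}}
=\frac1{\Gamma(b)}\prod_{j=1}^{n-1}\frac{(\ell_j+\theta)\,\Gamma(\ell_j)}{\Gamma(\ell_j+b+1)}\cdot D^{b-1}\Phi^{(n)}_{\mu+1^{n-1}} .
\]
On the other hand, by \eqref{Evaluation},
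\[
f_0=\frac{[(n-1)\theta]_\mu}{[n\theta]_\mu}\,\Phi^{(n-1)}_\mu=\frac{\Gamma(n\theta)}{\Gamma(\theta)}\prod_{j=1}^{n-1}\frac{\Gamma(\ell_j)}{\Gamma(\ell_j+\theta)}\cdot\Phi_\mu^{(n-1)} .
\]
Comparing with \eqref{Bb} proves \eqref{Commutator}.

Now let $\tau_vf(x)=f(x+v)$. This is a polynomial in $v$ with coefficients in $\Pol_n$. It satisfies $\partial_v\tau_vf=L\tau_vf$ and $(\tau_vf)_0=f_v$. Put $H(v)=(I_b\tau_vf)(x-v)$ for $0\le v<x_1$. By \eqref{Commutator},
\[
H'(v)=(I_bL\tau_vf-LI_b\tau_vf)(x-v)=-D(x-v)^{b-1}(B_bf_v)(x-v).
\]
We have $H(0)=I_bf(x)$. Since $H(v)$ is $D(x-v)^b$ times a polynomial in $v$, it tends to $0$ as $v\to x_1$. Integrating $H'$ gives \eqref{Duhamel}.
\end{proof}

\subsection{The action of $\rho_b$ on Jack polynomials}
For $x\in C_n$ let $R_b^{(n)}(x,dy)=\rho_b(x,y)\,dy$ if $b\in\W_n\setminus\{0\}$, and let $R_0^{(n)}(x,\cdot)$ be the unit mass at $x$.

\begin{prop}\label{PROPaction}
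For $b\in\W_n$, $x\in C_n$, $\lambda\in\Y_n$, and $\alpha>-1$,
\begin{equation}\label{Action}
\int D(y)^\alpha\Phi_\lambda(y)\,R^{(n)}_b(x,dy)=\prod_{i=1}^n\frac{\Gamma(\ell_i+\alpha+1)}{\Gamma(\ell_i+\alpha+b+1)}\cdot D(x)^{\alpha+b}\,\Phi_\lambda(x).
\end{equation}
\end{prop}

\begin{proof}
The case $b=0$ is trivial. For $n=1$ we have $\rho_b(x,y)=(x-y)_+^{b-1}/\Gamma(b)$, and \eqref{Action} is the beta integral. Let $n\ge2$ and $b>0$, and assume the proposition for $n-1$. Note that $b-\theta\in\W_{n-1}$.

In \eqref{rho}, separate the factors with $k=1$ and write $v=y_1$, $z=z^2$, $w=(y_2-v,\dots,y_n-v)$. If $r\ge2$, the other factors form the function $\rho_{b-\theta}(z-v,w)$ in $n-1$ variables. If $r=1$, then $b=\theta$ and $w=z-v$. In both cases Tonelli's theorem gives, for $f\ge0$,
\begin{equation}\label{Recursion}
\begin{split}
\int f(y)\,R_b^{(n)}(x,dy)={}&\frac{\Gamma(\theta)}{\Gamma(n\theta)\Gamma(b)}\int_0^{x_1}dv\,D(x-v)^{b-1}\int\Lambda(x,dz)\,D(z-v)^{1-b-\theta}\\
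&\times\int D(w)^{2\theta}f(v,w+v)\,R^{(n-1)}_{b-\theta}(z-v,dw).
\end{split}
\end{equation}

Take $f=\Phi_\lambda$, and expand $f_v$ as a finite linear combination of the $\Phi_\mu^{(n-1)}$. Put $\ell_j=\mu_j+(n-j)\theta$ as in \eqref{Bb}; in $n-1$ variables the shifted parts of $\mu$ are $\ell_j-\theta$. The induction hypothesis with $\alpha=2\theta$ gives
\[
\int D(w)^{2\theta}\Phi^{(n-1)}_\mu(w)\,R^{(n-1)}_{b-\theta}(z-v,dw)=\prod_{j=1}^{n-1}\frac{\Gamma(\ell_j+\theta+1)}{\Gamma(\ell_j+b+1)}\cdot D(z-v)^{b+\theta}\,\Phi^{(n-1)}_\mu(z-v).
\]
Multiplication by $D(z-v)^{1-b-\theta}$ turns the last two factors into $\Phi^{(n-1)}_{\mu+1^{n-1}}(z-v)$. By (J3) and the translation invariance of $\Lambda$, integration over $z$ turns this into $\Phi^{(n)}_{\mu+1^{n-1}}(x-v)$. So the right side of \eqref{Recursion} equals the right side of \eqref{Duhamel}. By Lemma \ref{LEMduhamel}, \eqref{Action} holds for $\alpha=0$ and every $\lambda$. Replacing $\lambda$ by $\lambda+\alpha^n$, we obtain it for every integer $\alpha\ge0$.

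To pass to real $\alpha$, consider two finite positive measures on $[0,1]$. The first is the image of $\Phi_\lambda(y)R_b^{(n)}(x,dy)$ under $y\mapsto D(y)/D(x)$. The second is the image of the measure
\[
D(x)^b\,\Phi_\lambda(x)\prod_{i=1}^n\frac{t_i^{\ell_i}(1-t_i)^{b-1}}{\Gamma(b)}\,dt_i
\]
on $(0,1)^n$ under $t\mapsto t_1\cdots t_n$. We have just shown that their integer moments agree, so the two measures coincide. Their moments of order $\alpha>-1$ then give \eqref{Action}.
\end{proof}

\begin{cor}\label{CORkernel}
If $a>(n-1)\theta$, $b\in\W_n\setminus\{0\}$, and $x\in C_n$, then \eqref{Kab} is a probability measure on $[0,x_n]^n\cap C_n$ that satisfies \eqref{Moments}.
\end{cor}

\begin{proof}
Apply \eqref{Action} with $\alpha=a-(n-1)\theta-1$, for which $\ell_i+\alpha+1=\lambda_i+a-(i-1)\theta$. The case $\lambda=\varnothing$ gives total mass one.
\end{proof}

\subsection{Proof of Theorem \ref{THMmain}}\label{SECmatrix}
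Let $Z$ be the matrix $X$ padded with zeros to size $m\times m$, and let $V$ be the projection onto the first $n+\nu$ coordinates. Then $VSZ$ is $TX$ padded with zeros. By (J4) and (J1), for $\lambda\in\Y_n$,
\begin{equation}\label{MatrixMoments}
\E\,\Phi_\lambda(y)=\frac{J_\lambda(1^{n+\nu})}{J_\lambda(1^m)}\,\Phi_\lambda(x)=\frac{[\theta(n+\nu)]_\lambda}{[\theta m]_\lambda}\,\Phi_\lambda(x).
\end{equation}
This is \eqref{Moments} with $a=\theta(n+\nu)$ and $b=\theta d$. The law of $y$ has compact support, so by Corollary \ref{CORkernel} it equals \eqref{Kab}. For these parameters, \eqref{Kab} is \eqref{MainDensity}. \qed

\subsection{Proofs of Corollaries \ref{CORprocess} and \ref{CORorth}}
For Corollary \ref{CORprocess}, condition on $T_1,\dots,T_{k-1}$ and apply Theorem \ref{THMmain} with $X=T_{k-1}\cdots T_1$. By induction $x^{k-1}\in C_n$ almost surely, and the conditional density of $x^k$ is $p_{\nu_k,d_k}(x^k|x^{k-1})$.

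For Corollary \ref{CORorth} we have $r=2$, $b_1=1$, and $b_2=\frac12$. With $z=z^2$, the constraints in Definition \ref{DEFrho} say that $y_1<x_1$ and $z_j\in\Omega_j$ for all $j$. Formula \eqref{rho} becomes
\[
\rho_1(x,y)=\mathbf 1[y_1<x_1]\,\frac{\triangle(y)}{\pi^{n-1}}\int_{\Omega_1\times\dots\times\Omega_{n-1}}\triangle(z)\prod_{j=1}^{n-1}\prod_{i=1}^n\big(|z_j-x_i|\,|z_j-y_i|\big)^{-1/2}\,dz .
\]
Write $\triangle(z)=\det[z_j^{k-1}]$ and integrate row by row. \qed

\section{Proof of Theorem \ref{THMsymplectic}}\label{SECsymplectic}
In this section $\theta=2$. The case $n=1$ is immediate, so let $N=n-1\ge1$. We factor $B_b$ in a second way, with a differential operator in place of $\Lambda$.

\subsection{A differential operator that adds a variable}
Let $x$ have distinct coordinates. For a symmetric function $F$ of $N$ variables put
\begin{equation}\label{Mdef}
MF(x)=\sum_{k=1}^n\ \prod_{j\ne k}\frac{\partial}{\partial z_j}\Bigg[\frac{\triangle(z)^4F(z)}{\prod_{j\ne k}\prod_{i\ne j}(z_j-x_i)^2}\Bigg]_{z_j=x_j},
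\end{equation}
where $z=(z_j)_{j\ne k}$ in the $k$th term. The operator $M$ commutes with translations.

\begin{lem}\label{LEMresidue}
For $\kappa\in\Y_N$,
\[
M\big(D^3\Phi^{(N)}_\kappa\big)=\frac1{\Gamma(2n)}\prod_{j=1}^N\frac{\Gamma(\kappa_j+2(n-j)+2)}{\Gamma(\kappa_j+2(n-j)-1)}\cdot\Phi^{(n)}_\kappa .
\]
\end{lem}

\begin{proof}
For $F\in\Pol_N$ we have
\begin{equation}\label{Contour}
MF(x)=\frac1{N!\,(2\pi\mathrm i)^N}\oint\cdots\oint\frac{\triangle(z)^4F(z)}{\prod_{j=1}^N\prod_{i=1}^n(z_j-x_i)^2}\,dz_1\cdots dz_N,
\end{equation}
where the contours are large circles. Indeed, the integral is a sum of residues at the double poles $z_j=x_{i(j)}$. If $i(j)=i(j')$ for some $j\ne j'$, the factor $(z_j-z_{j'})^4$ makes the residue vanish. The $N!$ injective maps $j\mapsto i(j)$ that omit $k$ each contribute the $k$th term of \eqref{Mdef}.

Let $J_\lambda^*$ denote the dual Jack polynomials and $\CT$ the constant term. We use the Cauchy identity $\prod_{i,j}(1-x_iw_j)^{-2}=\sum_\lambda J_\lambda(x)J^*_\lambda(w)$ and the orthogonality relation
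\[
\frac1{N!}\CT\Big[J_\kappa(z)J^*_\lambda(z^{-1})\prod_{i\ne j}(1-z_i/z_j)^2\Big]=\delta_{\kappa\lambda}\,(2N-1)!!\,\frac{[2N]_\kappa}{[2N-1]_\kappa},
\]
see \cite[Chapter VI, \S10]{Macdonald}. Here $(2N-1)!!=(2N)!/(2^NN!)$ comes from Dyson's constant term. Since $\triangle(z)^4=D(z)^{2N-2}\prod_{i\ne j}(1-z_i/z_j)^2$, formula \eqref{Contour} gives
\[
M(D^3J_\kappa)(x)=\frac1{N!}\CT\Big[J_\kappa(z)\prod_{i,j}(1-x_i/z_j)^{-2}\prod_{i\ne j}(1-z_i/z_j)^2\Big]=(2N-1)!!\,\frac{[2N]_\kappa}{[2N-1]_\kappa}J_\kappa(x).
\]
By \eqref{Evaluation},
\[
M\big(D^3\Phi_\kappa^{(N)}\big)=(2N-1)!!\,\frac{[2n]_\kappa}{[2N-1]_\kappa}\,\Phi^{(n)}_\kappa .
\]
It remains to write the Pochhammer symbols as ratios of Gamma functions and to use the identity $(2N-1)!!\prod_{i=1}^N\Gamma(2i-1)/\Gamma(2i+2)=1/(2N+1)!$.
\end{proof}

\begin{lem}\label{LEMsecond}
For $b>0$ and $G\in\Pol_N$,
\[
B_bG=\frac1{\Gamma(b)}\,M\Big(D^{2-b}\,I^{(N)}_{b+1}(DG)\Big).
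\]
\end{lem}

\begin{proof}
Take $G=\Phi^{(N)}_\mu$, and put $\kappa=\mu+1^N$ and $\ell_j=\mu_j+2(n-j)$. By \eqref{Ib},
\[
D^{2-b}I^{(N)}_{b+1}(DG)=\prod_{j=1}^N\frac{\Gamma(\ell_j)}{\Gamma(\ell_j+b+1)}\cdot D^3\Phi^{(N)}_\kappa .
\]
By Lemma \ref{LEMresidue}, $M$ sends $D^3\Phi^{(N)}_\kappa$ to $\Gamma(2n)^{-1}\prod_j\big(\Gamma(\ell_j+3)/\Gamma(\ell_j)\big)\,\Phi_\kappa^{(n)}$. The result agrees with \eqref{Bb}.
\end{proof}

\subsection{The induction}
Denote the right side of \eqref{rhoSp} by $\tilde\rho_{n,b}(x,y)$. It is symmetric in $x$. We claim that for all $n\ge1$, all real $b>1$, all $f\in\Pol_n$, and all $x$ with distinct positive coordinates,
\begin{equation}\label{Claim}
\int_{C_n}\tilde\rho_{n,b}(x,y)f(y)\,dy=I_bf(x).
\end{equation}
This implies the theorem. Indeed, for $n\ge2$ every $b\in\W_n\setminus\{0\}$ satisfies $b\ge2$. By \eqref{Claim} and Proposition \ref{PROPaction}, the compactly supported measures $\tilde\rho_{n,b}(x,y)\,dy$ and $\rho_b(x,y)\,dy$ then have the same integrals against $\Pol_n$.

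For $n=1$, \eqref{Claim} is the beta integral. Let $n\ge2$; by symmetry we may take $x\in C_n$. Insert Lemma \ref{LEMsecond} into \eqref{Duhamel} with $v=y_1$, and apply \eqref{Claim} for $(n-1,b+1)$. Using translation invariance, we get
\[
\begin{split}
I_bf(x)={}&\frac1{\Gamma(b)}\int_0^{x_1}dy_1\,D(x-y_1)^{b-1}\\
&\times M_z\bigg[D(z-y_1)^{2-b}\int_{y_1<y_2<\dots<y_n}\tilde\rho_{n-1,b+1}(z,y')\,D(y'-y_1)\,f(y)\,dy'\bigg](x).
\end{split}
\]
The operator $M$ differentiates once in each variable. The function $t_+^b$ is continuously differentiable, and the inner integral is effectively over a bounded set. So $M$ can be moved inside that integral.

The choice of $k$ in \eqref{Mdef} and the choice of a permutation in $\tilde\rho_{n-1,b+1}$ together amount to a choice of $\sigma\in\mathfrak S_n$ with $\sigma(1)=k$. Also $\triangle(y')D(y'-y_1)=\triangle(y)$. The term $\sigma=\mathrm{id}$ therefore contributes to the integrand the function $f(y)$ times
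\begin{equation}\label{Term}
\frac{\triangle(y)\,(x_1-y_1)^{b-1}}{\prod_{k=0}^{n-1}\Gamma(b+k)}\,\frac{\partial^{n-1}}{\partial z_2\cdots\partial z_n}\Bigg[\frac{\triangle(z)^4\,Q_{n-1,b+1}(z;y')\prod_{j=2}^nu_j(z_j)}{\prod_{j=2}^n\prod_{i\ne j}(z_j-x_i)^2}\Bigg]_{z_j=x_j},
\end{equation}
where $u_j(t)=(x_j-y_1)^{b-1}(t-y_1)^{2-b}(t-y_j)_+^b$. Only $u_j(x_j)$ and $u_j'(x_j)$ enter \eqref{Term}, and
\begin{align*}
u_j(x_j)&=(x_j-y_j)_+^{b-1}\,(x_j-y_1)(x_j-y_j)=(x_j-y_j)_+^{b-1}\,q_j(x_j),\\
u_j'(x_j)&=(x_j-y_j)_+^{b-1}\big((2-b)(x_j-y_j)+b(x_j-y_1)\big)=(x_j-y_j)_+^{b-1}\,q_j'(x_j).
\end{align*}
By \eqref{Qrec}, the expression \eqref{Term} is the term $\sigma=\mathrm{id}$ of $\tilde\rho_{n,b}(x,y)$. The other terms are obtained by replacing $x$ with $x_\sigma$. Every term of $\tilde\rho_{n,b}$ vanishes for $y\in C_n$ with $y_1\ge x_1$, so the integration may be extended to all of $C_n$. This proves \eqref{Claim}. \qed

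\section{Extension to arbitrary $\beta>0$}\label{SECbeta}
\subsection{Proof of Theorem \ref{THMwallach}}
\emph{Support and uniqueness.} Suppose that a probability measure on $\overline C_n$ satisfies \eqref{Moments}. For the one-row partition $(p)$, (J1) gives
\[
\Phi_{(p)}(y)\ge\Phi_{(p)}(0,\dots,0,y_n)=\frac{(\theta)_p}{(n\theta)_p}\,y_n^p,\qquad \Phi_{(p)}(x)\le x_n^p .
\]
Hence
\[
\E\,y_n^p\le\frac{(n\theta)_p\,|(a)_p|}{(\theta)_p\,(a+b)_p}\,x_n^p .
\]
The coefficient grows at most polynomially in $p$, so $y_n\le x_n$ almost surely. The measure is therefore compactly supported and is determined by \eqref{Moments}.

\smallskip
\emph{(2) implies (3).} We test against elementary symmetric polynomials, in the spirit of the Shanbhag principle used in \cite{Rosler}. Take $x=1^n$, so that $y\in[0,1]^n$ almost surely. Let $1\le k\le n$. We have $\Phi_{1^k}(1-y)=\sum_{j=0}^k(-1)^j\binom kj\Phi_{1^j}(y)$. By \eqref{Moments} and the Chu--Vandermonde identity,
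\[
\E\,\Phi_{1^k}(y)=\frac{[a]_{1^k}}{[a+b]_{1^k}},\qquad
\E\,\Phi_{1^k}(1-y)=\sum_{j=0}^k(-1)^j\binom kj\frac{[a]_{1^j}}{[a+b]_{1^j}}=\frac{[b]_{1^k}}{[a+b]_{1^k}} .
\]
Both expectations are nonnegative, and $[a+b]_{1^k}>0$. Thus
\[
c\,(c-\theta)\cdots(c-(k-1)\theta)\ge0\qquad\text{for }c\in\{a,b\},\ 1\le k\le n .
\]
If $c\notin\W_n$, then either $c<0$, or $(k-2)\theta<c<(k-1)\theta$ for some $2\le k\le n$. In either case one of these products is negative. So $a,b\in\W_n$.

\smallskip
\emph{(3) implies (1).} First let $x\in C_n$. If $b=0$, take the unit mass at $x$, and if $a=0$, take the unit mass at the origin. If $a>(n-1)\theta$ and $b\ne0$, use Corollary \ref{CORkernel}; this also proves \eqref{Kab}.

There remains the case $a=k\theta$ with $1\le k\le n-1$. Put $b'=b-(n-k)\theta$. If $b>(n-1)\theta$, then $b'>(k-1)\theta$. Otherwise $b$ is a multiple of $\theta$, and $a+b>(n-1)\theta$ shows that $b'$ is a nonnegative multiple of $\theta$. In both cases $b'\in\W_k$.

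Starting from $x$, apply the Dixon--Anderson kernels $n-k$ times to obtain a random point of $C_k$. Then apply the kernel $K_{n\theta,b'}$ in $k$ variables, which has already been constructed. Call the result $w$, and put $y=(0^{n-k},w)$. For $\lambda\in\Y_k$, \eqref{Evaluation} and (J3) give
\[
\E\,\Phi^{(n)}_\lambda(y)=\frac{[k\theta]_\lambda}{[n\theta]_\lambda}\,\E\,\Phi^{(k)}_\lambda(w)=\frac{[k\theta]_\lambda}{[n\theta]_\lambda}\cdot\frac{[n\theta]_\lambda}{[a+b]_\lambda}\,\Phi^{(n)}_\lambda(x).
\]
For $\lambda\in\Y_n\setminus\Y_k$ both sides of \eqref{Moments} vanish. So the law of $y$ satisfies \eqref{Moments}.

For general $x\in\overline C_n$, approximate $x$ by points of $C_n$. The corresponding measures are supported in a common compact set, and any weak limit point satisfies \eqref{Moments}. Finally, (1) trivially implies (2). \qed

\begin{rem}
The derivation of \eqref{MatrixMoments} is valid for all $x\in\overline C_n$, and also when $T$ has fewer than $n$ rows. In these degenerate cases too, the law of the eigenvalues of $(TX)^*(TX)$ is the measure $K_{\theta(n+\nu),\theta d}(x,\cdot)$ just constructed.
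\end{rem}

\subsection{Proof of Corollary \ref{CORsonine}}
Put $a=k_1+(n-1)\theta+\frac12$ and $x^2=(x_1^2,\dots,x_n^2)$. The Bessel function has the locally uniformly convergent expansion
\[
\mathcal B_{k_1,k_2}(x,w)=\sum_{\lambda\in\Y_n}\frac{c_\lambda}{[a]_\lambda}\,\Phi_\lambda(x^2)\,\Phi_\lambda(w^2),
\]
where the constants $c_\lambda>0$ do not depend on $k_1$, see \cite[Section 3]{RV}. Integrate term by term and compare the coefficients of $\Phi_\lambda(w^2)$. This shows that \eqref{Sonine} is equivalent to
\[
\int\Phi_\lambda(\xi^2)\,m_x(d\xi)=\frac{[a]_\lambda}{[a+h]_\lambda}\,\Phi_\lambda(x^2)\qquad\text{for all }\lambda\in\Y_n .
\]
Both $a$ and $a+h$ exceed $(n-1)\theta$. The corollary follows from Theorem \ref{THMwallach} with $b=h$, applied to the ordered coordinates of $x^2$ and $\xi^2$. \qed

\end{document}
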